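\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\im}{im}
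\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\SmlSm}{\mathrm{SmlSm}}
\newcommand{\SmAdm}{\mathrm{SmAdm}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\logH}{\mathrm{logH}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\KGL}{\mathbf{KGL}}

\title{On the unstable log motivic homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over a perfect field admitting resolution of singularities, we show that the embedding of motivic spaces into log motivic spaces preserves colimits and sends the interior of a proper log smooth scheme to that log scheme. Hence the two kinds of homotopy groups of spheres agree before any stabilization. Conversely, over a regular local base, either property implies a weak form of local uniformization and forces the base to be a perfect field.
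\end{abstract}

\maketitle

\section{Introduction}

Binda--Park--{\O}stv{\ae}r \cite{logSH} attach to a scheme $S$ an $\infty$-category $\logH(S)$ of log motivic spaces and its $\P^1$-stabilization $\logSH(S)$. Their interval is $\square:=(\P^1,\infty)$ instead of $\A^1$, which makes theories such as topological Hochschild homology representable. Sending a log scheme $Y$ to its interior $Y^\circ:=Y-\partial Y$ induces fully faithful functors $\omega^*$ out of the categories $\rH(S)$ and $\SH(S)$ of Morel--Voevodsky \cite{MV}. Full faithfulness alone does not compute the log motivic homotopy groups of a sphere. For this, one needs to know that the image of $\omega^*$ contains the proper log smooth schemes and is closed under colimits.

Results of this kind are known after stabilization. Let $k$ be a perfect field admitting resolution of singularities. The case of motives with transfers is treated in \cite[\S 8.2]{logDM}. Park \cite[Theorem 1.1]{Park} proved that $\omega^*\colon \SH(k)\to\logSH(k)$ is monoidal, preserves colimits, and sends $Y^\circ$ to $Y$ for proper $Y$, and he proved the same for $S^1$-spectra. He recently identified $\logSH$ with the category $\MS$ of Annala--Hoyois--Iwasa \cite{AHI}, building on work of Chen \cite{Chen}, and thereby transferred this theorem to $\MS(k)$ \cite{ParkMS}. Over a regular base, Burghardt \cite{Bur} showed that the unit of $\MS$ is $\A^1$-local after inverting the primes that are not invertible on the base.

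The proof in \cite{Park} compares cofibers by means of Gysin isomorphisms, so it does not apply to spaces. Our first result is that no stabilization is needed. To our knowledge, it is new even in characteristic $0$.

\begin{thm}
\label{main}
Let $k$ be a perfect field admitting resolution of singularities. The functor
\[
\omega^*\colon \rH(k)\to \logH(k)
\]
has a left adjoint $\omega_\sharp$ and a right adjoint $\omega_*$, and the following hold.
\begin{enumerate}
\item[\textup{(1)}] $\omega_\sharp Y\simeq Y^\circ$ for $Y\in\lSm/k$.
\item[\textup{(2)}] $\omega^* Y^\circ\simeq Y$ for proper $Y\in\lSm/k$.
\item[\textup{(3)}] $\omega_\sharp$ preserves colimits and finite products.
\item[\textup{(4)}] $\omega^*$ is fully faithful and preserves limits and colimits.
\item[\textup{(5)}] The essential image of $\omega^*$ is generated under colimits by the proper objects of $\SmlSm/k$. A pointed object of $\logH(k)$ whose restriction to $\Sm/k$ is a connected Nisnevich sheaf lies in this image if and only if it is $\A^1$-local.
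\end{enumerate}
\end{thm}

Parts (1) and (3) and the full faithfulness are formal, see \cite[\S 4]{logSH}. The content lies in (2), (5), and the preservation of colimits. The stable theorems of \cite{Park} follow, see Remark \ref{stable}. The connectedness in (5) cannot be omitted, see Remark \ref{Gm}.

For $p\geq q\geq 0$, set $S^{p,q}_{\log}:=S^{p-q}\wedge(\P^1,0+\infty)^{\wedge q}$ and $S^{p,q}:=S^{p-q}\wedge \G_m^{\wedge q}$. The next result applies in particular to regular $\Q$-schemes, where it is an unstable counterpart of Burghardt's theorem.

\begin{cor}
\label{groups}
Let $k$ be as in Theorem \ref{main}, and let $S$ be a regular $k$-scheme. For $p\geq q\geq 0$, $m\geq n\geq 0$, and pointed proper $Y\in\lSm/k$, the functor $\omega_\sharp$ induces bijections
\[
[S^{p,q}_{\log},S^{m,n}_{\log}]_{\logH_*(S)}\cong [S^{p,q},S^{m,n}]_{\rH_*(S)},
\quad
[S^{p,q}_{\log},Y_S]_{\logH_*(S)}\cong [S^{p,q},Y_S^\circ]_{\rH_*(S)}.
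\]
\end{cor}

Another application, to the classification of vector bundles, is Corollary \ref{bundles}.

One would like to have Theorem \ref{main} over every field, or over every regular base. This is false, and some form of resolution of singularities is unavoidable.

\begin{thm}
\label{converse}
Let $S$ be the spectrum of a regular local ring $\Lambda$. Assume one of the following conditions.
\begin{enumerate}
\item[\textup{(a)}] $\omega^*Y\simeq Y$ in $\logH(S)$ for every smooth projective $S$-scheme $Y$.
\item[\textup{(b)}] $\omega^*\colon\rH(S)\to\logH(S)$ preserves colimits.
\end{enumerate}
Then every $\Lambda$-algebra that is a strictly henselian valuation ring is a filtered colimit of smooth $\Lambda$-algebras. In particular, $\Lambda$ is a perfect field.
\end{thm}

The restriction to perfect fields is necessary for the stable theorem as well.

\begin{thm}
\label{nonmonoidal}
Let $S$ be a connected regular scheme that is not the spectrum of a perfect field. Then the essential image of $\omega^*\colon\SH(S)\to\logSH(S)$ is not closed under tensor products. In particular, $\omega^*$ is not monoidal.
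\end{thm}

Thus, for a regular local $\Q$-algebra, each of (a) and (b) holds if and only if the algebra is a field. Both fail in mixed characteristic. In characteristic $p$ only perfect fields remain, and for these we do not obtain an unconditional answer: the comparison follows from resolution of singularities and implies the weak local uniformization in Theorem \ref{converse}. Proofs of resolution in positive characteristic have recently been announced, see the account in \cite{JS}. We make no use of them.

To prove Theorem \ref{main}, we regard modifications of the boundary as coverings. Every Nisnevich covering of $Y^\circ$ then extends to a covering of $Y$. This geometric fact comes from the theory of modulus pairs and is due to Kelly--Miyazaki \cite[Chapter 4, \S 6]{KM}, following Kahn--Miyazaki \cite{KaM}. To prove Theorem \ref{converse}, we realize an arbitrary projective scheme, up to a finite cover, as the locus over which a smooth projective scheme is contracted inside an abelian scheme. A valuation that cannot be uniformized then defines a log motivic subspace of the abelian scheme that obstructs (a) and (b).

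\subsection*{Notation and conventions}

Regular schemes are assumed to be separated, noetherian, and of finite dimension. We follow \cite{Ogu} for log schemes and \cite{HTT} for $\infty$-categories.

\medskip
\begin{tabular}{l|l}
$S$ & a regular scheme\\
$k$ & a perfect field admitting resolution of singularities\\
$\Sm/S$ & separated smooth $S$-schemes of finite type\\
$\lSm/S$ & separated log smooth fs log schemes of finite type over $S$\\
$\SmlSm/S$ & pairs $Y=(\ul{Y},\partial Y)$ with $\ul{Y}\in\Sm/S$ and $\partial Y$ a strict\\
& normal crossing divisor over $S$\\
$\PSh(-)$ & presheaves of spaces\\
$h_Y$ & the presheaf represented by $Y$
\end{tabular}
\medskip

We write $\SmAdm$ for the class of morphisms $Y'\to Y$ in $\SmlSm/S$ obtained by blowing up a center in $\partial Y$ that is smooth over $S$ and has strict normal crossings with $\partial Y$. Here $\partial Y'$ is the reduced preimage of $\partial Y$. Resolution of singularities is used in the following two forms, as in \cite{Park}; compare \cite[Definition 7.6.3]{logDM}.
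\begin{enumerate}
\item[(R1)] Every $X\in\Sm/k$ is the interior of a proper object of $\SmlSm/k$.
\item[(R2)] Let $Y\in\SmlSm/k$, and let $X\to\ul{Y}$ be a proper morphism that is an isomorphism over $Y^\circ$. Then there is a composite $Y'\to Y$ of morphisms in $\SmAdm$ such that $\ul{Y'}\to\ul{Y}$ factors through $X$.
\end{enumerate}
Both hold in characteristic $0$ by Hironaka's theorem. We need (R1) only for the first sentence of Theorem \ref{main}(5).

\section{The admissible topology}
\label{sec2}

Since $S$ is regular, every $T\in\SmlSm/S$ carries the compactifying log structure of $T^\circ\subset\ul{T}$. By \cite[Proposition III.1.6.2]{Ogu}, a morphism from $T$ to $Y\in\lSm/S$ is therefore a morphism of $S$-schemes $\ul{T}\to\ul{Y}$ sending $T^\circ$ into $Y^\circ$.

By definition, $\logH(S)\subset\PSh(\SmlSm/S)$ consists of the strict Nisnevich sheaves that invert $\SmAdm$ and the projections $T\times\square\to T$. Similarly, $\rH(S)\subset\PSh(\Sm/S)$ consists of the $\A^1$-invariant Nisnevich sheaves. Let $L_{\log}$ and $L_\mot$ be the localization functors. In the introduction, $Y$ stands for $L_{\log}h_Y$ and $Y^\circ$ for $L_\mot h_{Y^\circ}$.

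The inclusion $\lambda\colon\Sm/S\to\SmlSm/S$ is left adjoint to $\omega\colon T\mapsto T^\circ$. Precomposition gives an adjunction
\[
\lambda^*:\PSh(\SmlSm/S)\rightleftarrows\PSh(\Sm/S):\omega^*
\]
with $\lambda^*$ on the left. Both functors preserve limits and colimits, and we have $\lambda^*h_Y\simeq h_{Y^\circ}$ and $\lambda^*\omega^*\simeq\id$. The formula $(\omega^*\cF)(T)=\cF(T^\circ)$ shows that $\omega^*$ restricts to a fully faithful functor $\rH(S)\to\logH(S)$. Its left adjoint is $\omega_\sharp:=L_\mot\lambda^*$.

An object $\cF\in\logH(S)$ is in the image of $\omega^*$ if and only if
\begin{equation}
\label{image}
\cF(T)\xrightarrow{\simeq}\cF(T^\circ)\quad\text{for all }T\in\SmlSm/S.
\end{equation}
Indeed, this condition says that $\cF\simeq\omega^*\lambda^*\cF$, and for $T=X\times\square$ it shows that $\lambda^*\cF$ is $\A^1$-invariant.

\begin{df}
A \emph{modification} of $Y\in\SmlSm/S$ is a proper morphism of schemes $X\to\ul{Y}$ that is an isomorphism over $Y^\circ$. We allow $X$ to be singular. Let $\cR_X\subset h_Y$ be the sieve of those $T\to Y$ for which $\ul{T}\to\ul{Y}$ factors through $X$. The \emph{admissible topology} on $\SmlSm/S$ is generated by the sieves $\cR_X$ and the strict Nisnevich covering sieves.
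\end{df}

The pullback of $\cR_X$ along $Y'\to Y$ is the sieve of the modification $X\times_{\ul{Y}}\ul{Y'}$. Thus the generating sieves are stable under pullback. By \cite[Corollary C.2]{Hoy}, a presheaf is an admissible sheaf as soon as it satisfies descent for the generating sieves.

\begin{prop}
\label{sheaves}
A presheaf on $\SmlSm/k$ is an admissible sheaf if and only if it is a strict Nisnevich sheaf and inverts $\SmAdm$.
\end{prop}
\begin{proof}
Let $Y'\to Y$ be a composite of morphisms in $\SmAdm$. A lift of $T\to Y$ to $Y'$ is unique because $T^\circ$ is schematically dense in $\ul{T}$. Hence $h_{Y'}=\cR_{\ul{Y'}}$, which proves the ``only if'' part.

For the converse, let $\tau(Y)$ be the set of sieves on $Y$ that contain $h_{Y'}$ for such a composite $Y'\to Y$. By (R2), these are exactly the sieves containing some $\cR_X$. The second description shows that $\tau$ is stable under pullback. The first shows that $\tau$ satisfies the local character axiom. Hence $\tau$ is a topology, and the sieves $h_{Y'}$ are cofinal in the filtered poset $\tau(Y)^{op}$. If $\cF$ inverts $\SmAdm$, then the canonical map
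\[
\cF(Y)\to\cF^\dagger(Y):=\colim_{\cR\in\tau(Y)^{op}}\Hom(\cR,\cF)\simeq\colim_{Y'}\cF(Y')
\]
is an isomorphism. The $\tau$-sheafification is a transfinite iteration of $\cF\to\cF^\dagger$, see the proof of \cite[Proposition 6.2.2.7]{HTT}. Hence $\cF$ is a $\tau$-sheaf, so it satisfies descent for every $\cR_X$.
\end{proof}

\section{Extensions of Nisnevich coverings}

We now prove the form of the result of Kelly--Miyazaki that we need. We give a short argument using the local rings of a relative Riemann--Zariski space, for which see also \cite{Tem}.

\begin{lem}
\label{hensel}
Let $B$ be a local domain with henselization $B^h$, and let $t\in B$ be nonzero. Assume that every finitely generated ideal containing a power of $t$ is principal. Then $B^h[1/t]$ is a henselian local ring.
\end{lem}
\begin{proof}
We may assume that $t$ is not a unit. Then $\mathfrak{p}:=\bigcap_n t^nB$ contains no power of $t$ and satisfies $t\mathfrak{p}=\mathfrak{p}$. Since $B$ is local, a principal ideal $(a,b)$ is generated by $a$ or by $b$. Applied to $(a,t^n)$, this shows that $B-\mathfrak{p}$ is the set of divisors of powers of $t$. Hence $\mathfrak{p}$ is prime, and $(a,b)$ is principal for $a,b\notin\mathfrak{p}$. It follows that $V:=B/\mathfrak{p}$ is a valuation ring with fraction field $V[1/t]$.

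Set $\mathfrak{q}:=\mathfrak{p}B^h$. Since $t$ is a nonzerodivisor in $B^h$ and $t\mathfrak{q}=\mathfrak{q}$, the set $\mathfrak{q}$ is also an ideal of $B^h[1/t]$. The quotient $V^h[1/t]$ is a domain that is ind-\'etale over the field $V[1/t]$, so it is a field. The pair $(B^h,\mathfrak{q})$ is henselian. By Gabber's criterion \cite[Tag 09XI]{Stacks}, this property depends only on the nonunital ring $\mathfrak{q}$. Hence $B^h[1/t]$ is henselian along the maximal ideal $\mathfrak{q}$.
\end{proof}

\begin{prop}
\label{extend}
Let $Y\in\SmlSm/S$, and let $\cR$ be a Nisnevich covering sieve on $Y^\circ$ in $\Sm/S$. Then the morphisms $T\to Y$ such that $T^\circ\to Y^\circ$ belongs to $\cR$ form an admissible covering sieve $\widetilde{\cR}$ on $Y$.
\end{prop}
\begin{proof}
Working Zariski locally, we may assume that $\ul{Y}$ is integral and that $\partial Y$ is the zero locus of a function $t$. Let $\{X_\alpha\}$ be the cofiltered system of integral modifications of $Y$. Let $Z_\alpha\subset X_\alpha$ be the set of points that have no affine Nisnevich neighborhood $W\to X_\alpha$ for which $W[1/t]\to Y^\circ$ belongs to $\cR$. The transition maps send $Z_\beta$ into $Z_\alpha$. A Nisnevich neighborhood of $x$ is also a Nisnevich neighborhood of every point in a nonempty open subset of $\ol{\{x\}}$. Hence $Z_\alpha$ is closed, and therefore compact Hausdorff, in the constructible topology.

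Suppose that all $Z_\alpha$ are nonempty. Then there is a compatible family of points $x_\alpha\in Z_\alpha$. Set $B:=\colim\cO_{X_\alpha,x_\alpha}$. A finitely generated ideal of $B$ containing $t^n$ comes from a coherent ideal containing $t^n$ on some $X_\alpha$. The blow-up of the latter belongs to our system, so the former is principal. By Lemma \ref{hensel}, the morphism $\Spec B^h[1/t]\to Y^\circ$ factors through an \'etale morphism $U\to Y^\circ$ in $\cR$. The ring $B^h$ is the filtered colimit of the coordinate rings of the affine Nisnevich neighborhoods $W$ of the points $x_\alpha$. Hence some $W[1/t]\to Y^\circ$ factors through $U$, contrary to $x_\alpha\in Z_\alpha$.

Thus some $Z_\alpha$ is empty, and $X_\alpha$ has a Nisnevich covering $\{W_j\}$ such that every $W_j[1/t]\to Y^\circ$ belongs to $\cR$. For $T\to Y$ in $\cR_{X_\alpha}$, the pullback of $\widetilde{\cR}$ to $T$ contains the strict Nisnevich covering given by the schemes $\ul{T}\times_{X_\alpha}W_j$. Since $\cR_{X_\alpha}$ is a covering sieve, so is $\widetilde{\cR}$.
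\end{proof}

\section{Proof of Theorem \ref{main}}

Let $L_\adm$ be the localization of $\PSh(\SmlSm/S)$ onto the $\square$-invariant admissible sheaves. For this localization, the comparison holds over every regular base and needs no resolution of singularities.

\begin{thm}
\label{general}
Let $S$ be a regular scheme.
\begin{enumerate}
\item[\textup{(1)}] There is a natural isomorphism $L_\adm\omega^*\cF\simeq\omega^*L_\mot\cF$ for $\cF\in\PSh(\Sm/S)$.
\item[\textup{(2)}] For proper $Y\in\lSm/S$, the morphism $h_Y\to\omega^*h_{Y^\circ}$ becomes an isomorphism after admissible sheafification.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For a modification $X$ of $Y$, we have $\lambda^*\cR_X=h_{Y^\circ}$. By adjunction, $\omega^*L_\mot\cF$ satisfies descent for $\cR_X$, so it is $L_\adm$-local. It remains to show that $L_\adm\omega^*$ inverts $\cF\to L_\mot\cF$. This functor preserves colimits, so the morphisms that it inverts form a strongly saturated class. We only need to treat Nisnevich covering sieves and $\A^1$-projections.

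Let $\cR\subset h_X$ be a Nisnevich covering sieve with $X\in\Sm/S$. A morphism $h_Y\to\omega^*h_X$ is a morphism $f\colon Y^\circ\to X$, and the pullback of $\omega^*\cR$ along it is $\widetilde{f^*\cR}$. This is a covering sieve by Proposition \ref{extend}. Since colimits of presheaves are universal, $\omega^*\cR\to\omega^*h_X$ is a colimit of admissible covering sieves. Hence $L_\adm$ inverts it.

Next, set $I:=\omega^*h_{\A^1}$. The multiplication of $\A^1$ gives a morphism
\[
h_\square\times I\to I\times I\to I,
\]
which is the constant map $0$ over $0\in\square$ and the identity over $1\in\square$. Hence the projection $\omega^*h_{X\times\A^1}\simeq\omega^*h_X\times I\to\omega^*h_X$ is a $\square$-homotopy equivalence. Since $L_\adm$ inverts $\cG\times h_\square\to\cG$ for every presheaf $\cG$, it inverts this projection.

(2) The morphism in question is a monomorphism because $\ul{Y}$ is separated. Let $h_T\to\omega^*h_{Y^\circ}$ be given by $f\colon T^\circ\to Y^\circ$, and let $\Gamma\subset\ul{T}\times_S\ul{Y}$ be the schematic closure of the graph of $f$. Since $\ul{Y}$ is proper, $\Gamma$ is a modification of $T$. For $T'\to T$, the composite $T'^\circ\to Y^\circ$ extends to $\ul{T'}\to\ul{Y}$ exactly when $\ul{T'}\to\ul{T}$ lifts to $\Gamma$. Hence the pullback of $h_Y$ to $h_T$ is $\cR_\Gamma$, and we conclude as in (1).
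\end{proof}

\begin{lem}
\label{vanish}
Let $\cG\in\logH(k)$ be pointed. If $\cG(X)$ is contractible for all $X\in\Sm/k$, then $\cG\simeq *$.
\end{lem}
\begin{proof}
Let $Y\in\SmlSm/k$, and write $\partial Y=D_1+\cdots+D_n$ with smooth $D_i$. We show $\cG(Y)\simeq *$ by induction on $n$. The case $n=0$ is the assumption. For $n>0$, Zariski descent allows us to assume that there is an \'etale morphism $\ul{Y}\to\A^m$ with $D_i=\{x_i=0\}$.

Let $D$ be $D_1$ with the boundary cut out by $D_2,\ldots,D_n$, and set $\A_\N:=(\A^1,0)$. In $\ul{Y}\times_{\A^m}(\A^1\times D_1)$, the locus $x_1=0$ is $D_1\times_{\A^{m-1}}D_1$, in which the diagonal is open and closed. Removing the rest of this locus yields a common strict \'etale neighborhood of $D_1$ in $Y$ and in $\A_\N\times D$. Excision gives isomorphisms of pointed strict Nisnevich sheaves
\[
Y/(Y-D_1)\simeq(\A_\N\times D)/(\G_m\times D)\simeq(\square\times D)/(\A^1\times D).
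\]
By induction, $\cG$ is contractible on $Y-D_1$, $\A^1\times D$, and $D$. It is then contractible on $\square\times D$ too. Taking pointed maps into $\cG$, we obtain $\cG(Y)\simeq *$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from $\lambda^*h_Y\simeq h_{Y^\circ}$ by adjunction. Part (3) holds because $\omega_\sharp=L_\mot\lambda^*$ is a left adjoint and $L_\mot$ preserves finite products.

Proposition \ref{sheaves} gives $L_{\log}=L_\adm$ over $k$. For proper $Y$, Theorem \ref{general} yields
\[
L_{\log}h_Y\simeq L_{\log}\omega^*h_{Y^\circ}\simeq\omega^*L_\mot h_{Y^\circ},
\]
which is (2). For a diagram $\{\cF_i\}$ in $\rH(k)$, it yields
\[
\omega^*L_\mot\colim\cF_i\simeq L_{\log}\omega^*\colim\cF_i\simeq L_{\log}\colim\omega^*\cF_i,
\]
where the colimits are taken in presheaves. Together with \S\ref{sec2}, this proves (4). The adjoint functor theorem now provides $\omega_*$.

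By (2) and (4), the image of $\omega^*$ contains the proper objects and is closed under colimits. It is generated by the objects $\omega^*X$ with $X\in\Sm/k$, which are represented by proper objects of $\SmlSm/k$ by (R1) and (2). This proves the first sentence of (5).

Every object in the image is $\A^1$-local. Conversely, let $\cF\in\logH(k)$ be pointed and $\A^1$-local with $\lambda^*\cF$ connected. Then $\lambda^*\cF\in\rH(k)$. The fiber of the unit $\cF\to\omega^*\lambda^*\cF$ over the base point is contractible by Lemma \ref{vanish}. Proposition \ref{extend} shows that $*\to\omega^*\lambda^*\cF$ is an effective epimorphism of admissible sheaves. Pullback along an effective epimorphism is conservative, so the unit is an isomorphism.
\end{proof}

\begin{rmk}
\label{Gm}
The sheaf $T\mapsto\cO^\times(\ul{T})$ is an $\A^1$-local object of $\logH(k)$. It violates \eqref{image} for $T=\A_\N$. Hence (5) fails without connectedness.
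\end{rmk}

\begin{rmk}
\label{stable}
By Theorem \ref{main}(3) and (4), $(\omega_\sharp,\omega^*)$ is an adjunction of colimit preserving symmetric monoidal functors, and it is $\rH(k)$-linear. Tensor it over $\rH(k)$ with $\SH_{S^1}(k)$ or $\SH(k)$. Since $\omega^*\P^1\simeq\P^1$, this turns $\logH(k)$ into $\logSH_{S^1}(k)$ or $\logSH(k)$ by \cite[Theorem 1.3.1]{logSH} and \cite[Proposition 2.9]{Rob}. We recover parts (1)--(4) of \cite[Theorem 1.1]{Park} and of its $S^1$-stable version. Lemma \ref{vanish}, applied to the spaces constituting the fiber of the unit map, gives part (5).
\end{rmk}

\begin{proof}[Proof of Corollary \ref{groups}]
We have $\omega_\sharp S^{p,q}_{\log}\simeq S^{p,q}$ and $\omega_\sharp Y_S\simeq Y_S^\circ$. By adjunction, it suffices to show that $S^{m,n}_{\log}$ and $Y_S$ lie in the image of $\omega^*$. Over $k$, this follows from Theorem \ref{main}(5). It remains to show that pullback along $f\colon S\to\Spec k$ preserves condition \eqref{image}.

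The condition is Zariski local on $S$, so assume that $S$ is affine. Since $k$ is perfect, Popescu's theorem \cite[Tag 07GC]{Stacks} expresses $S$ as a cofiltered limit of smooth affine $k$-schemes $S_i$. Every $T\in\SmlSm/S$ comes from a system $T_i\in\SmlSm/S_i$, and the pullback of presheaves is given by
\[
(f^*\cF)(T)\simeq\colim_i\cF(T_i).
\]
Indeed, both sides preserve colimits in $\cF$ and agree on representables. Strict Nisnevich distinguished squares, $\square$-projections, and morphisms in $\SmAdm$ all descend to some $S_i$. Since filtered colimits commute with finite limits, $f^*\cF$ lies in $\logH(S)$ whenever $\cF\in\logH(k)$. Hence the formula computes the pullback of log motivic spaces, and it visibly preserves \eqref{image}.
\end{proof}

\begin{cor}
\label{bundles}
Let $\Gr_n$ be the infinite Grassmannian of $n$-planes with the trivial log structure. If $Y\in\SmlSm/k$ has affine interior, then $[Y,\Gr_n]_{\logH(k)}$ is the set of isomorphism classes of rank $n$ vector bundles on $Y^\circ$.
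\end{cor}
\begin{proof}
The finite Grassmannians are smooth and proper, so $\Gr_n\simeq\omega^*\Gr_n$ by Theorem \ref{main}(2) and (4). Hence our set is $[Y^\circ,\Gr_n]_{\rH(k)}$. For a smooth affine scheme, the latter classifies rank $n$ bundles by the theorem of Morel in the form \cite[Theorem 5.2.3]{AHW}.
\end{proof}

\section{Smooth projective schemes with prescribed rational curves}

In this section, $S$ is local with residue field $\kappa$, and $Z\subset\P^n_S$ is a closed subscheme. We first construct a morphism out of a smooth scheme whose positive dimensional fibers lie exactly over $Z$. It is a variant of the Grothendieck--Springer simultaneous resolution. We then remove the other rational curves by passing to an abelian scheme. Varieties with few rational curves are a familiar source of examples in $\A^1$-homotopy theory, see for instance \cite{BHS}.

\begin{const}
\label{springer}
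Choose equations $f_1,\ldots,f_r\in H^0(\P^n_S,\cO(d))$ for $Z$. Repeating equations if necessary, we assume $r\geq 1$ and $r^2\geq n+r$. Let $\cM$ be the vector bundle on $\P^n_S$ of $r$-tuples $M=(M_1,\ldots,M_r)$ of square matrices with entries in $\cO(d)$, whose rows and columns are indexed by $0,\ldots,r$. Let $P\to\P^n_S$ be the bundle of lines $[w:M]$ in $\cO\oplus\cM$. We view $Z$ as a closed subscheme of $P$ via the section $M=0$.

Regard $\P^r$ as the space of lines $\ell\subset\cO^{r+1}$. Let $Q\subset P\times\P^r$ be defined by
\[
\im M_i\subset\ell\otimes\cO(d),\qquad \tr M_i=wf_i\qquad(1\leq i\leq r),
\]
and let $h\colon Q\to P$ be the projection. We have the following properties.
\begin{enumerate}
\item[(i)] $Q$ is a $\P^{r^2}$-bundle over $\P^n_S\times\P^r$, and $h$ embeds each fiber. Indeed, the matrices with image in $\ell$ form a bundle of rank $r+1$ on which the trace is surjective. Hence the equations define a subbundle of $\cO\oplus\cM$ of rank $r^2+1$.
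\item[(ii)] $h^{-1}(\{M=0\})=h^{-1}(Z)=Z\times\P^r$.
\item[(iii)] $h$ is a closed immersion over $P-Z$. Indeed, $\ell$ is spanned by any column of an $M_i$ with an invertible entry. By (ii), $h$ is thus a proper monomorphism over $P-Z$.
\end{enumerate}
We fix a closed immersion $P\subset\P^m_S$.
\end{const}

\begin{prop}
\label{abelian}
Let $z$ be a closed point of $Z$. There are a finite \'etale cover $S'\to S$, a projective abelian scheme $A$ over $S'$, and a finite surjective morphism $g\colon A\to\P^m_S$ such that $g$ is \'etale over a neighborhood of $z$ and $A\times_{\P^m_S}Q$ is smooth over $S$.
\end{prop}
\begin{proof}
Lift a Weierstrass equation from $\kappa$ to obtain an elliptic curve over $S$. Let $A_0$ be its $m$th power, and let $H$ be a very ample line bundle on $A_0$. The formation of $H^0(A_0,H)$ commutes with base change, since $H$ has no higher cohomology on the fibers.

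We first work over $\ol{\kappa}$. Let $Q'$ be the disjoint union of $Q_{\ol{\kappa}}$ and the reduced points of $\P^m_{\ol{\kappa}}$ above $z$, and let $h'\colon Q'\to\P^m_{\ol{\kappa}}$ be the induced map. Let $Q'_\rho$ be the locus where $dh'$ has rank $\rho$. Then
\[
\dim Q'_\rho\leq\rho.
\]
Indeed, $dh'$ is injective outside $(Z\times\P^r)_{\ol{\kappa}}$ by (iii). This subset has dimension at most $n+r\leq r^2$, and the rank on it is at least $r^2$ by (i).

Let $G\subset H^0(A_{0,\ol{\kappa}},H)^{m+1}$ be the nonempty open set of tuples without a common zero. Each $g\in G$ defines a morphism to $\P^m_{\ol{\kappa}}$. Fix closed points $a\in A_{0,\ol{\kappa}}$ and $y\in Q'_\rho$. Consider the set of $g$ such that $g(a)=h'(y)$ and the map $T_aA_{0,\ol{\kappa}}\to\coker(dh'_y)$ is not surjective. It is empty if $\rho=m$. Otherwise it has codimension at least $m+\rho+1$, because the sections of $H$ generate $1$-jets and the nonsurjective $(m-\rho)\times m$ matrices have codimension $\rho+1$. The pairs $(a,y)$ vary in dimension at most $m+\rho$. Hence every $g$ in a nonempty open subset of $G$ is transversal to $h'$.

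This open subset has a point over a finite separable extension $\kappa'$ of $\kappa$. Let $S'\to S$ be the local finite \'etale cover with residue field $\kappa'$, set $A:=A_0\times_SS'$, and lift the tuple to $A$. By properness, it defines a morphism $A\to\P^m_{S'}$. This morphism is finite since $H$ is ample, and it is surjective for dimension reasons. By transversality, it is \'etale at all points above $z$, and its fiber product with $Q_{S'}$ is smooth over $S'$ along the closed fiber. The fiber product is proper over $S'$, so it is smooth everywhere. Let $g$ be the composite with $\P^m_{S'}\to\P^m_S$.
\end{proof}

\section{Proofs of Theorems \ref{converse} and \ref{nonmonoidal}}

Let $S=\Spec\Lambda$ be local. Suppose that a $\Lambda$-algebra $V$ is a strictly henselian valuation ring but not a filtered colimit of smooth $\Lambda$-algebras. Let $K$ be its fraction field. We will show that conditions (a) and (b) of Theorem \ref{converse} both fail.

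By \cite[Tag 07C3]{Stacks}, some homomorphism from a finitely generated $\Lambda$-algebra to $V$ factors through no smooth $\Lambda$-algebra. Taking a projective closure, we obtain $Z\subset\P^n_S$ and $\xi\colon\Spec V\to Z$ such that
\begin{equation}
\label{nofactor}
\text{$\xi$ admits no factorization $\Spec V\to C\to Z$ with $C$ smooth over $S$.}
\end{equation}
In particular, $Z$ does not contain the generic point of $\P^n_S$.

Apply Proposition \ref{abelian} to a closed point $z$ that is a specialization of the center of $\xi$. Let $O\subset\P^m_S$ be a neighborhood of $z$ over which $g$ is finite \'etale. Then $\xi$ maps into $O$, so it lifts to $\xi_A\colon\Spec V\to A$. Set
\[
Y:=A\times_{\P^m_S}Q,\qquad Z_A:=g^{-1}(Z).
\]
The projections give a closed immersion $(\pi,\ell)\colon Y\to A\times\P^r$. Thus $Y$ is smooth and projective over $S$, and $\pi$ is a closed immersion over $A-Z_A$.

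Abelian varieties contain no rational curves, so the presheaf represented by $A$ on $\Sm/S$ belongs to $\rH(S)$. For $T\in\SmlSm/S$, every $S$-morphism $T^\circ\to A$ extends uniquely to $\ul{T}$. Indeed, the map to $S'$ extends by normality, and then Weil's extension theorem \cite[\S 4.4, Theorem 1]{BLR} applies. Hence $\omega^*A\in\logH(S)$ is the presheaf $T\mapsto\Hom_S(\ul{T},A)$.

\begin{df}
For $u\colon\ul{T}\to A$ and $x\in\ul{T}(K)$, let $\Lim(u,x)$ be the set of $y\in Y(K)$ with the following property. There are a valuation ring $R$, a local homomorphism $R\to K$, and a morphism
\[
\Spec R\to\ul{T}\times_AY
\]
that restricts to $(x,y)$ on $\Spec K$ and whose generic point does not lie over $Z_A$.

We call $u$ \emph{bad} if there is $\sigma\in\ul{T}(V)$ such that $u\sigma=\xi_A$ and $\Lim(u,\sigma_K)$ has at least two elements. Let $\cF(T)\subset(\omega^*A)(T)$ be the set of those $u$ that are not bad and satisfy $u(\ul{T})\subset\pi(Y)$ as sets.
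\end{df}

We will use the following standard fact. A regular local ring is dominated by a valuation ring with the same fraction field and the same residue field. One obtains it by composing the discrete valuations given by a regular system of parameters.

\begin{prop}
\label{local}
$\cF$ is a subobject of $\omega^*A$ in $\logH(S)$, and $\pi\colon h_Y\to\omega^*A$ factors through $\cF$.
\end{prop}
\begin{proof}
For $b\colon T'\to T$ and $x'\in\ul{T'}(K)$, we have
\begin{equation}
\label{lim}
\Lim(ub,x')\subset\Lim(u,bx').
\end{equation}
Hence $u$ is bad if $ub$ is bad, and $\cF$ is a subpresheaf. It is $\square$-invariant because $\omega^*A$ is $\square$-invariant and $T\times\square\to T$ has a section.

Suppose $u=\pi\tilde{u}$ with $\tilde{u}\colon\ul{T}\to Y$. A morphism $\Spec R\to\ul{T}\times_AY$ as in the definition gives two morphisms $\Spec R\to Y$. They agree at the generic point, since $\pi$ is a monomorphism over $A-Z_A$. Hence they are equal, and $\Lim(u,x)\subset\{\tilde{u}x\}$. This shows $u\in\cF(T)$.

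It remains to show that membership in $\cF$ can be tested on a strict Nisnevich covering and on a morphism in $\SmAdm$. This is clear for the condition $u(\ul{T})\subset\pi(Y)$. So assume that $u$ satisfies this condition and is bad, with witnesses $\sigma\in\ul{T}(V)$ and distinct $y_1,y_2\in\Lim(u,x)$, where $x:=\sigma_K$. We need to show that $u$ remains bad.

Given a strict Nisnevich covering, $\sigma$ lifts to one of its members $b\colon T'\to T$ because $V$ is henselian. The local ring of an \'etale $R$-algebra at a prime over the maximal ideal is a valuation ring dominating $R$ \cite[Tag 0ASJ]{Stacks}. Hence \eqref{lim} is an equality for \'etale $b$, and $ub$ is bad.

Now let $b\colon T'\to T$ be a morphism in $\SmAdm$ with center $C$. Its fibers are projective spaces, so every morphism from the spectrum of a valuation ring to $\ul{T}$ lifts to $\ul{T'}$. We obtain $x_1,x_2\in\ul{T'}(K)$ over $x$ with $y_j\in\Lim(ub,x_j)$. By properness, both $x_j$ extend to $V$-points over $\sigma$. If $x_1=x_2$, then $ub$ is bad.

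Otherwise $x$ lies in $C$, so $\sigma$ factors through a connected component $C_0$ of $C$. Since $C_0$ is smooth over $S$ and reduced, \eqref{nofactor} shows that $u$ sends the generic point of $C_0$ outside $Z_A$. Set $E:=b^{-1}(C_0)$. The scheme $E\times_{C_0}E$ is regular and integral, and it dominates $C_0$. Choose a valuation ring $R$ dominating its local ring at the image of $(x_1,x_2)$, with the same fraction field and residue field. The generic point of the induced morphism $\Spec R\to A$ lies in $\pi(Y)-Z_A$. Hence it lifts to $Y$, and by properness so does $\Spec R$. Using the two projections to $E$, we see that the resulting point $y\in Y(K)$ lies in both $\Lim(ub,x_1)$ and $\Lim(ub,x_2)$. Since $y_1\neq y_2$, one of these sets has two elements. Hence $ub$ is bad.
\end{proof}

\begin{lem}
\label{test}
There are $T\in\SmlSm/S$ and a bad morphism $u\colon\ul{T}\to A$ whose restriction to $T^\circ$ lifts to $Y$.
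\end{lem}
\begin{proof}
Let $T_0$ be the total space of $\cO(d)$ over $\P^n_S$, with tautological section $t$ and boundary $\{t=0\}$. Consider the column vector $v:=(t,f_1,\ldots,f_r)$. Define $\ul{T_0}\to P$ by setting $w=1$ and taking for $M_i$ the matrix whose $i$th column is $v$ and whose other columns vanish. Then $\tr M_i=f_i$. On the open set $\{v\neq 0\}\supset T_0^\circ$, this morphism avoids $Z$ and lifts to $Q$, with $\ell$ the line spanned by $v$.

Let $T:=T_0\times_{\P^m_S}g^{-1}(O)$, which is strict \'etale over $T_0$, and let $u$ be the projection to $A$. Then $u$ lifts to $Y$ on $\{v\neq 0\}$. The $V$-point $(\xi,0)$ of $\ul{T_0}$ and $\xi_A$ define $\sigma\in\ul{T}(V)$.

Consider two valuation rings centered at the $K$-point $(\xi_K,0)$ of $\ul{T_0}$. The first is $K[t]_{(t)}$, mapping to the fiber over $\xi_K$. The second dominates the local ring of $\{t=0\}\cong\P^n_S$ at the image of $\xi_K$ and has the same fraction field and residue field. On both, $v$ is generically nonzero. After \'etale local extensions, they map to $\ul{T}$ with center $\sigma_K$, and then to $Y$ by properness. For the first, $\ell$ is the point $[1:0:\cdots:0]$. For the second, $\ell$ lies in the hyperplane where the $0$th coordinate vanishes. Hence they give two distinct elements of $\Lim(u,\sigma_K)$.
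\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that $V$ as above exists. By Lemma \ref{test}, the morphism
\[
\varphi\colon\omega^*L_\mot h_Y\to\omega^*A
\]
induced by $\pi$ does not factor through $\cF$. We show that each of (a) and (b) contradicts this.

Under (a), the object $L_{\log}h_Y$ lies in the image of $\omega^*$, so the unit $L_{\log}h_Y\to\omega^*L_\mot h_Y$ is an isomorphism. Then $\varphi$ factors through $\cF$ by Proposition \ref{local}.

Assume (b). The scheme $\P^r_S$ is covered by finitely many $\mathrm{GL}_{r+1}(\Z)$-translates of the standard torus $\G_m^r$. In $\rH(S)$, the scheme $Y$ is the colimit of the finite intersections $U$ of the preimages of these translates. Each $U$ is a subscheme of $A\times\G_m^r$, so the presheaf $h_U$ on $\Sm/S$ already belongs to $\rH(S)$. By (b), it suffices to show that $\omega^*h_U\to\omega^*A$ factors through the subobject $\cF$.

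Let $T^\circ\to U$ be a morphism, and let $u\colon\ul{T}\to A$ be the induced morphism. Zariski locally on $T$, the map $T^\circ\to\G_m^r$ is given by units times Laurent monomials in the equations of $\partial T$. A monomial ideal becomes invertible after successive blow-ups of intersections of boundary components; the algorithm in \cite{Gow} is combinatorial and works over any base. Hence, locally on $T$, there is a composite $T'\to T$ of morphisms in $\SmAdm$ such that $T^\circ\to\P^r$ extends to $\ul{T'}$. The resulting morphism $\ul{T'}\to A\times\P^r$ factors through the closed subscheme $Y$. Proposition \ref{local} now gives $u\in\cF(T)$, as required.

For the last assertion, take for $V$ an algebraic closure of the residue field. It is a filtered colimit of smooth $\Lambda$-algebras, hence faithfully flat over $\Lambda$, so $\Lambda$ is a field. Moreover, $V$ is geometrically reduced over $\Lambda$, so $\Lambda$ is perfect.
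\end{proof}

\begin{proof}[Proof of Theorem \ref{nonmonoidal}]
We use two results. First, there is a symmetric monoidal equivalence $\MS(S)\simeq\logSH(S)$ induced by $\lambda$ \cite[Theorem 1.1]{ParkMS}. It identifies $\omega_\sharp$ with the $\A^1$-localization, and hence the image of $\omega^*$ with the $\A^1$-local objects. Second, for every noetherian scheme $X$ there is a Bott periodic commutative algebra $\KGL_X\in\MS(X)$, natural in $X$, that represents the nonconnective $K$-theory of smooth $X$-schemes \cite{AI,AHI}. For a noetherian ring $R$ over $S$, let $\mathbf{K}_R\in\MS(S)$ be the direct image of $\KGL_{\Spec R}$. It represents $W\mapsto K(W_R)$, and it is $\A^1$-local if $R$ is regular.

We choose an affine open $\Spec\Lambda\subset S$, a monic polynomial $\phi\in\Lambda[x]$, a regular $\Lambda$-algebra $R$, and a field $\kappa$ over $\Lambda$ as follows.
\begin{itemize}
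\item If $S=\Spec\Lambda$ for an imperfect field $\Lambda$ of characteristic $p$, choose $a\in\Lambda-\Lambda^p$. Set $\phi:=x^p-a$ and $R:=\kappa:=\Lambda[x]/(\phi)$.
\item If $\dim S>0$, choose a point $s$ of codimension $1$, an affine neighborhood $\Spec\Lambda$, and $\varpi\in\Lambda$ that is a uniformizer at $s$. Set $\phi:=x^2-\varpi$, $R:=\cO_{S,s}[x]/(\phi)$, and $\kappa:=\kappa(s)$.
\end{itemize}
In both cases, $\phi=(x-\beta)^e$ in $\kappa[x]$ for some $\beta\in\kappa$ and $e\geq 2$. Let $\alpha\in R$ be the class of $x$, and let $\kappa[\epsilon]$ be the ring of dual numbers. The homomorphism $R\to\kappa[\epsilon]$ sending $\alpha$ to $\beta+\epsilon$ and the inclusion $\kappa\subset\kappa[\epsilon]$ induce
\[
\mu\colon\mathbf{E}:=\mathbf{K}_R\otimes\mathbf{K}_\kappa\to\mathbf{K}_{\kappa[\epsilon]}.
\]
We show that $\mathbf{E}$ is not $\A^1$-local.

Let $X:=(\P^1\times\A^1)_\Lambda$ with coordinates $x$ and $t$. Since $\phi$ is monic, $D:=\{\phi(x)=0\}\subset\A^2_\Lambda$ is closed in $X$. The open set $U:=\{1-\phi(x)t^e\neq 0\}\subset\A^2_\Lambda$ contains $D$. Set $W:=U-D$. The function $x-\alpha$ is a unit on $W_R$. The function $\gamma:=1-(x-\beta)t$ is a unit on $U_\kappa$, as it divides $1-\phi(x)t^e$. The product of their classes in $K_1$ is an element $\theta\in\pi_2\mathbf{E}(W)$. The covering $X=U\cup(X-D)$ gives a Mayer--Vietoris boundary $\partial\theta\in\pi_1\mathbf{E}(X)$.

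We compute $\mu(\partial\theta)$, with all schemes now base changed to $\kappa[\epsilon]$. The boundary map in $K$-theory is the composite
\[
K_2(W)\to K_1(U\text{ on }D)\cong K_1(X\text{ on }D)\to K_1(X),
\]
see \cite{TT}. Let $\iota\colon\A^1\to U\subset X$ be the section $x=\beta+\epsilon$. The localization boundary is $K_*(U)$-linear up to sign, and it sends the unit $x-\beta-\epsilon$ to $\pm[\iota_*\cO]$. By the projection formula,
\[
\mu(\partial\theta)=\pm\iota_*[\iota^*\gamma]=\pm\iota_*[1-\epsilon t].
\]
The pushforward of this class along $X\to\A^1$ is $\pm[1-\epsilon t]\in K_1(\kappa[\epsilon][t])$, whose determinant is not constant in $t$. If $\mathbf{E}$ were $\A^1$-local, then $\partial\theta$ would be pulled back from $\P^1_\Lambda$. By flat base change, the pushforward would then come from $K_1(\kappa[\epsilon])$. This is a contradiction.
\end{proof}

\end{document}
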